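# A NONMANIPULABLE PREQUENTIAL TEST FOR STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

A prequential test judges an expert only by the observed outcomes and the forecasts made along them. If such a test is likely to accept every data-generating process, then an expert who knows nothing can also pass it by randomizing.

We show that this impossibility disappears when the data are assumed to be stationary. We construct a prequential test whose type I error is uniformly small over all stationary processes, and which every randomized forecasting scheme fails, with probability arbitrarily close to one, on a dense set of stationary processes. The expert's forecasts are unrestricted.

**1. Introduction.** Can a record of probabilistic forecasts reveal whether its author knew anything? Foster and Vohra (1998) showed that calibration cannot, because a randomizing forecaster can be calibrated on every sequence of outcomes. Sandroni (2003), Vovk and Shafer (2005) and Olszewski and Sandroni (2008) extended this conclusion to large classes of tests. Shmaya (2008) proved it for every Borel test that is likely to accept the truth and obeys the prequential principle of Dawid (1984), according to which only the forecasts actually made should count.

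Dekel and Feinberg (2006) and Olszewski and Sandroni (2009a) obtained nonmanipulable tests by giving up that principle. Their tester, Alice, needs the expert, Bob, to disclose his forecasts after every possible history, including those that never occur. Forecasters do not ordinarily supply this information. Olszewski and Sandroni (2009a, Section 4.2) stress the resulting conflict with the prequential principle, and note that restricting the admissible processes can remove it. The question is how much Alice must assume.

The known answers assume a great deal. One approach uses nonconvex classes of processes [Olszewski and Sandroni (2009b)], and Pomatto (2021) determines when Bob can be screened by a likelihood comparison with a Bayesian observer. For a convex and compact class, however, all tests with a finite horizon are manipulable [see Sandroni and Shmaya (2014), Proposition 1]. Al-Najjar et al. (2010) treat a convex class of learnable processes, but their test is not prequential.

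The closest result is due to Sandroni and Shmaya (2014), who construct a nonmanipulable prequential test for exchangeable processes. They observe that the forecasts of an exchangeable theory along one path determine the whole theory, so that the test of Olszewski and Sandroni (2009a) can be applied. Exchangeability makes the data conditionally independent and identically distributed, and so excludes the dynamics that most forecasters claim to understand.

We prove that stationarity suffices. The class of stationary processes is convex and compact, and it allows arbitrarily long memory. Forecasts along one path do not determine a stationary theory, so the reduction used for exchangeable theories is unavailable. Our test relies instead on an inequality: under a stationary law, a word is no more probable than any of its suffixes. This lets Alice use the forecasts on the realized path to bound the probability that Bob assigns to branches she never sees.

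Section 2 gives the definitions, and Section 3 presents the test and the main theorem. Section 4 gives a version whose verdict changes a bounded number of times. It also shows that, among tests of our kind, neither the changes of verdict nor the positive type I error can be removed. The Appendix contains the proofs.

**2. Basic concepts.** Let $\Omega=\{0,1\}^\infty$ be the set of *paths*, and let $s|t$ denote the first $t$ outcomes of $s$. A *word* is a finite string of outcomes. We write $|w|$ for the length of $w$, juxtaposition for concatenation, and $[w]$ for the set of paths that begin with $w$. These paths *pass through* $w$. A set of words is *prefix-free* (*suffix-free*) if no member is a proper prefix (suffix) of another.

A *theory* is a Borel probability measure $P$ on $\Omega$, and $P(w)$ stands for $P([w])$. The set $\Delta(\Omega)$ of theories has the weak* topology. A theory is *stationary* if $P(0w)+P(1w)=P(w)$ for every word $w$. Let $\Gamma$ be the set of stationary theories.

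Two subclasses of $\Gamma$ will appear. The *periodic process* $Q_u$ of a nonempty word $u$ runs through $uuu\cdots$ from a uniformly chosen position of $u$. A *mixing hidden Markov process* is a function of the current state of a stationary, irreducible and aperiodic finite Markov chain.

DEFINITION 1. A *test* is a Borel function $T:\Omega\times\Delta(\Omega)\to\{0,1\}$, where $0$ means rejection. It is *prequential* if $T(s,P)$ depends only on $s$ and the numbers $P(s|t)$, $t\ge1$.

Given $s$, these numbers carry the same information as the next-period forecasts of $P$ along $s$.

DEFINITION 2. A test has *type I error at most $\varepsilon$ on $\Gamma$* if $P\{s:T(s,P)=0\}\le\varepsilon$ for every $P\in\Gamma$.

2.1. *Manipulating tests.* An uninformed Bob draws his theory from a *random generator* $\zeta$, that is, a Borel probability measure on $\Delta(\Omega)$. This covers period-by-period randomization, since all the random draws can be made in advance. If the data follow $Q$, he passes with probability
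$$V_T(\zeta,Q)=\iint T(s,P)\,dQ(s)\,d\zeta(P).$$

DEFINITION 3. A test can be *manipulated on $\Gamma$ with probability $q$* if some $\zeta$ satisfies $V_T(\zeta,Q)\ge q$ for all $Q\in\Gamma$. The *revelation sets* of $\zeta$ are
$$R^\delta_\zeta=\{Q\in\Gamma:V_T(\zeta,Q)\le\delta\},\qquad\delta>0.$$

As in Sandroni and Shmaya (2014), Bob must be defeated by a process in the assumed class. Defeating him on a single path would be trivial, since Alice could reject all theories on paths without a limiting frequency. Unlike those authors, we also allow Bob to announce theories outside the class.

**3. A nonmanipulable prequential test.** Our test is assembled from component tests. A component is specified by a nonempty word $u$, an integer $n\ge2$, and a set of *fillers* $F$, equal to either $\{0\}$ or $\{00,111\}$. The first choice of $F$ will defeat Bob with periodic processes and the second with mixing ones. Put
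$$\eta=1/n,\qquad M=n^2,\qquad\theta=1/M=\eta^2,\qquad K=4n^9,\qquad\lambda=4n^5.$$

*Templates.* A template is a string of the symbols $0$, $1$ and $*$. An *instance* is obtained by replacing each star with a filler. The instances of a finite template form a prefix-free and suffix-free set. A *random instance* uses independent, uniformly chosen fillers, and $\pi(w)$ denotes the probability of the instance $w$.

Let $e$ be the first symbol of $u$. For $g\ge1$, the *tag* $\langle g\rangle$ consists of $g$ copies of $1-e$ followed by one $e$. Given positive integers $g_1,g_2,\ldots$, define
$$W_0=u*,\qquad A_r=W_r0,\qquad B_r=W_r1,\qquad W_{r+1}=B_r^{(M-1)g_{r+1}}A_r^{g_{r+1}}\langle g_{r+1}\rangle,$$
where exponents denote repetition. We call instances of $A_r$ and $B_r$ *blocks*.

*Trees.* For each nonempty suffix $v$ of $u$, each instance of $v*$ is the root of a separate tree of depth $K$. A node $h$ of depth $r$ carries parameters $g_1,\ldots,g_r$ and is an instance of a specified suffix of $W_r$. For $r<K$, write $A=A_r$ and $B=B_r$. For every $g\ge1$, the node has the following children with $g_{r+1}=g$:

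- The *0-children* are the words $h0w$, where $w$ is an instance of $A^j\langle g\rangle$ and $0\le j<g$.
- The *1-children* are the words $h1yw$, where $y$ is an instance of $B^i$ with $0\le i<(M-1)g$, $w$ is an instance of $A^g\langle g\rangle$, and
$$N_1(y)\le MN_0(w).\tag{3.1}$$

Here $N_0(w)$ counts the $A$-blocks of $w$ that end with $h0$, and $N_1(y)$ is one plus the number of $B$-blocks of $y$ that end with $h1$. Condition (3.1) is automatic when $F=\{0\}$.

Blocks begin with $e$ and tags do not. A child can therefore be parsed uniquely from $h$ onward, and it ends when its tag ends. Hence the children of a node form a prefix-free set.

*Statistics at a node.* Fix a theory $P$ and a node $h$ of depth $r<K$ with $P(h)>0$. Let $p_h=P(h0)/P(h)$, and call $h$ *overweight* if $p_h>(1+\eta)\theta$.

For a path through $h0$, let $w_j$ be the instance of $A^j$, if there is one, such that the path passes through $h0w_j$. The path's *ratios* at $h$ are
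$$\ell_j=\frac{P(h0w_j)}{\pi(w_j)P(h)},\qquad j=0,1,\ldots.$$
Define three subsets of $[h0]$:

- $L_h$ consists of the paths with some ratio below $2\eta\theta$.
- $I_h$ consists of the paths for which $w_j$ exists for every $j$.
- $D_h$ is empty if $h$ is overweight. Otherwise it consists of the paths in $I_h\setminus L_h$ whose ratios are bounded.

The *score* at $h$ is the function on $[h]$ given by
$$\xi_h=\mathbf 1\{h\text{ is overweight}\}\,\big(p_h-\mathbf 1_{[h0]}\big)+\eta\,\big(\mathbf 1_{L_h}-2\eta\theta\big).\tag{3.2}$$
It satisfies $|\xi_h|\le2$ and is constant on the cylinder of each child of $h$.

*The test.* The component $T_{u,n,F}$ rejects $P$ on $s$ if $P(s|t)=0$ for some $t$, or if one of the following holds in one of its trees:

(a) $s$ passes through nodes $h_0,\ldots,h_r$ of depths $0,\ldots,r$, and $\sum_{i<r}\xi_{h_i}(s)\ge\lambda$;

(b) $s\in D_h$ for a node $h$ of depth less than $K$.

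Given $\varepsilon\in(0,1)$, let $n(u)=\lceil10|u|4^{|u|}/\varepsilon\rceil$. The *nested run test* $T^\varepsilon$ rejects whenever $T_{u,n(u),F}$ rejects for some $u$ and $F$. It is prequential. It is also Borel, being defined by countably many inequalities between cylinder probabilities.

THEOREM 1. *For every $\varepsilon\in(0,1)$, the prequential test $T^\varepsilon$ has type I error at most $\varepsilon$ on $\Gamma$ and cannot be manipulated on $\Gamma$ with any positive probability. More precisely, for every random generator $\zeta$ and every $\delta>0$, the periodic processes in $R_\zeta^\delta$ are dense in $\Gamma$, and so are the mixing hidden Markov processes in $R_\zeta^\delta$.*

The idea is clearest when $F=\{0\}$. After $h0$, a run of $A$-blocks may either end or go on forever. A path through $h1$ can reach a child of $h$ only by traversing a finite run of $A$-blocks. Under stationarity, observation could just as well have begun inside that run. Consequently, the probability of all the children is at most about $M$ times the probability that the run after $h0$ ends.

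Suppose that Bob, conditional on $h$, gives $h0$ probability at most $(1+\eta)\theta$ and reserves at least $2\eta\theta$ for the infinite run. If his theory is stationary, it must then leave the tree at $h$ with conditional probability at least $\eta/2$. The infinite run has conditional probability only of order $\eta^2$. A path leaves the tree at most once, so Alice can reject on all such infinite runs at a total cost of order $\eta$. This is rule (b).

Bob can avoid rule (b) by overweighting $0$, or by predicting that the run will almost certainly end. Both forecasts are miscalibrated when $0$ has frequency $\theta$ and the runs are much longer than his generator anticipates. Rule (a) accumulates this evidence across depths. Thus, at some depth, Bob is very likely either to have been rejected already or to be exposed to rule (b). The process that defeats him has an infinite run at that depth.

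Several ingredients have precedents. Choosing lengths beyond the tail of a given generator is the device of Olszewski and Sandroni (2009a). Rule (a) is a calibration check in the manner of Dawid (1982), and the counting behind rule (b) resembles that of Kac (1947). Bailey (1976) and Ryabko (1988) built stationary processes to defeat a given predictor. Their criterion compares forecasts with the true conditional probabilities and carries no type I error requirement.

3.1. *Informal discussion.* Consider the contract of Olszewski and Sandroni (2009a, Section 3.1). Bob receives a reward $b>0$ and pays a penalty $d>b$ if he is rejected. Let Alice use $T^\varepsilon$ with $\varepsilon<b/d$. If Bob knows the stationary process, he expects at least $b-\varepsilon d>0$. If he knows only that it is stationary, his worst-case expected payoff is $b-d<0$, however he randomizes. Next-period forecasts therefore suffice to screen an informed expert from an uninformed one who maximizes his worst-case payoff.

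The same test works for every subclass of $\Gamma$ that contains either of the two families in Theorem 1. Examples are the mixtures of stationary finite-order Markov chains and the mixtures of stationary mixing processes.

Learning from the data does not protect Bob. The proof uses only countably many processes, and he can announce a mixture of all of them. His forecasts then merge with the truth under each one [Blackwell and Dubins (1962)]. Under some of them he is nevertheless almost certain to be rejected.

3.2. *Limitations of the main result.* The defeating process depends on $\zeta$, and this is unavoidable. The average of any fixed prior on $\Gamma$ is itself stationary, so Bob passes with prior probability at least $1-\varepsilon$ by announcing it. The test is also designed to establish a possibility, and we do not propose it for samples of realistic size.

For exchangeable theories, Sandroni and Shmaya (2014) obtain zero type I error and certain failure on a comeager set of processes. Theorem 1 concerns a much larger class, but gives an arbitrarily small error and nearly certain failure on a dense set. Proposition 2 below rules out zero error for a class of tests that includes ours. We do not know whether a more complicated Borel prequential test can have zero error on $\Gamma$ and be nonmanipulable, or whether comeager revelation sets are attainable.

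**4. Additional results.** We now consider what Alice can report after finitely many periods.

DEFINITION 4. A *provisional verdict* at date $t$ is a test $T_t$ that depends only on $s|t$ and $P(s|1),\ldots,P(s|t)$. A test $T$ is an *eventual test* if there are provisional verdicts such that $T(s,P)=0$ exactly when $T_t(s,P)=0$ for all large $t$. It is *irrevocable* if these verdicts can be chosen with $T_{t+1}\le T_t$.

The test $T^\varepsilon$ is an eventual test. It rejects when at least one of countably many conditions holds, and the failure of each condition is observable in finite time. For rule (b), there is one condition for each node and each integer bound on the ratios. Alice can go through the conditions in order, reporting $0$ except at the dates when she discards a refuted condition and moves to the next.

4.1. *Verdicts that settle in finite time.* If density of the revelation sets is not required, one component is enough.

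PROPOSITION 1. *For every $\varepsilon\in(0,1)$, there are an integer $N$ and an eventual test $T$ such that:*

1. *its provisional verdict changes at most $N$ times, for every path and theory;*
2. *its type I error on $\Gamma$ is at most $\varepsilon$;*
3. *for every $\zeta$, some periodic process $Q$ satisfies $V_T(\zeta,Q)\le\varepsilon$.*

Alice thus reaches her final verdict in finite time, although she may not know that she has.

4.2. *Manipulable prequential tests.* Our tests may withdraw a rejection, and they may reject the truth. Both features are necessary.

PROPOSITION 2. *Let $T$ be an eventual test with type I error at most $\varepsilon$ on $\Gamma$. Suppose that $T$ is irrevocable or that $\varepsilon=0$. Then, for every $\delta>0$, $T$ can be manipulated on $\Gamma$ with probability $1-\varepsilon-\delta$, by a generator that draws only stationary theories.*

The irrevocable case belongs to the theory of future-independent tests of Olszewski and Sandroni (2008, 2009b). We include it because the case $\varepsilon=0$ reduces to the same argument.

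## APPENDIX: PROOFS

PROOF OF THEOREM 1. We use Lemmas A.3 and A.4 below. By Lemma A.3, the type I error of $T^\varepsilon$ is at most
$$\sum_u\frac{10|u|}{n(u)}\le\varepsilon\sum_{k\ge1}2^k4^{-k}=\varepsilon.$$

Fix $\zeta$, $F$ and a nonempty word $v$. Apply Lemma A.4 with $u=v^j$ and $n=n(u)$, and note that $Q_{v^j}=Q_v$. As $j\to\infty$, the resulting processes converge to $Q_v$, and Bob's probability of passing $T^\varepsilon$ under them tends to zero. They are periodic for one choice of $F$ and mixing hidden Markov for the other. The theorem follows because periodic processes are dense in $\Gamma$ [Parthasarathy (1961)]. $\square$

In the four lemmas, $u$, $n$ and $F$ are fixed. Stationarity is used only through the inequality
$$\sum_{y\in Y}P(yw)\le P(w)\qquad\text{for }P\in\Gamma\text{ and suffix-free }Y.\tag{A.1}$$
For finite $Y$, extend its members to the left, in all possible ways, to a common length. The extensions are distinct, so (A.1) follows from stationarity. The general case follows by taking limits.

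LEMMA A.1. *Let $P\in\Gamma$. At every node $h$ of depth less than $K$, the total probability of the 1-children is at most $M$ times that of the 0-children.*

PROOF. It suffices to compare children with the same parameter $g$. Let $H$ be the template of $h$.

For each $k$, the words $h1y$ with $N_1(y)=k$ form a suffix-free set. Indeed, suppose that $h1y'$ is a proper suffix of $h1y$. Since instances of $B$ are suffix-free, $y'$ consists of some, but not all, of the final blocks of $y$. The preceding block of $y$ ends with an instance of $H1$. That instance must be $h1$, since instances of $H1$ are suffix-free. Hence $N_1(y)>N_1(y')$.

Fix an instance $w$ of $A^g\langle g\rangle$. By (3.1) and (A.1), the 1-children $h1yw$ have total probability at most $MN_0(w)P(w)$. Summing over $w$, and counting a block that ends with $h0$ according to the number $j$ of blocks after it, we have
$$\sum_wN_0(w)P(w)=\sum_{j=0}^{g-1}\ \sum_{w'}\ \sum_{w\text{ ending with }h0w'}P(w)\le\sum_{j=0}^{g-1}\sum_{w'}P(h0w').$$
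Here $w'$ ranges over the instances of $A^j\langle g\rangle$. The inequality is (A.1), which applies because the words $w$ are suffix-free. The last sum is the probability of the 0-children with parameter $g$. $\square$

LEMMA A.2. *If $P\in\Gamma$ and $P(D_h)>0$, then $P(I_h)\ge2\eta\theta P(h)$.*

PROOF. Let $H$ be the template of $h$, and let $\mu$ be the uniform product measure on sequences $\omega$ of fillers. Let $x_j(\omega)$ be the instance of $H0A^j$ that uses the initial fillers of $\omega$, and put
$$\varphi_j(\omega)=\frac{P(x_j(\omega))}{\pi(x_j(\omega))}.$$
Because instances are prefix-free, $(\varphi_j)$ is a nonnegative $\mu$-supermartingale. Let $\varphi$ be its integrable limit.

We first show that $\varphi$ is constant. Write $A=A'H0$, so that $H0A^{j+1}=(H0A')\,H0A^j$. Let $\sigma$ delete from the start of $\omega$ as many fillers as there are stars in $A$. Applying (A.1) to the instances of $H0A'$ gives
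$$E^\mu[\varphi_{j+1}\mid\sigma\omega]\le\varphi_j(\sigma\omega).$$
The conditional expectation is a finite average, so $E^\mu[\varphi\mid\sigma\omega]\le\varphi(\sigma\omega)$. The two sides have the same mean and are therefore equal almost surely. Iteration yields
$$E^\mu[\varphi\mid\sigma^k\omega]=\varphi(\sigma^k\omega).$$
The left side converges to $E^\mu\varphi$, by reverse martingale convergence and Kolmogorov's zero-one law. The right side has the law of $\varphi$ for every $k$. Thus $\varphi$ is almost surely constant.

Let $Z$ be the set of $\omega$ that begin with the fillers of $h$, so that $\mu(Z)=\pi(h)$. Put $c=2\eta\theta P(h)/\pi(h)$. Filler sequences in $Z$ correspond to paths in $I_h$, and $D_h$ corresponds to the union, over integers $b$, of the closed sets
$$Z_b=\{\omega\in Z:c\le\varphi_j(\omega)\le b\text{ for all }j\}.$$
The paths corresponding to $Z_b$ are covered by the cylinders $[x_j(\omega)]$, $\omega\in Z_b$. Each of these has probability at most $b\,\pi(x_j(\omega))$. Letting $j\to\infty$ and using that $Z_b$ is closed, we see that those paths have probability at most $b\mu(Z_b)$.

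Since $P(D_h)>0$, some $Z_b$ has positive measure, and so the constant $\varphi$ is at least $c$. By Fatou's lemma,
$$P(I_h)=\lim_j\int_Z\varphi_j\,d\mu\ge c\,\pi(h)=2\eta\theta P(h).\qquad\square$$

LEMMA A.3. *The test $T_{u,n,F}$ has type I error at most $5|u|/n$ on $\Gamma$.*

PROOF. Fix $P\in\Gamma$. Paths with a prefix of probability zero form a null set and can be ignored. The probabilities of all the roots sum to at most $|u|$. It therefore suffices to show that a tree with root $h_0$ causes rejection with probability at most $5\eta P(h_0)$.

*Rule (a).* At a node $h$, consider the instances $w_j$ at which a ratio first falls below $2\eta\theta$. They describe disjoint events for a random instance of $AA\cdots$, so their $\pi$-probabilities sum to at most one. Hence $P(L_h)\le2\eta\theta P(h)$. The first term of (3.2) has conditional mean zero, so $E^P[\xi_h\mid[h]]\le0$.

Condition on $[h_0]$. For $r<K$, let $X_r=\xi_h$ if the path passes through a node $h$ of depth $r$, and let $X_r=0$ otherwise. Let $\mathcal F_r$ be generated by $X_0,\ldots,X_{r-1}$ and the cylinders of the nodes of depth at most $r$. Each node of depth $r$ is an atom of $\mathcal F_r$, so $E[X_r\mid\mathcal F_r]\le0$.

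The partial sums of the $X_r$ are thus bounded above by a martingale that starts at zero and has increments of variance at most $4$. By Kolmogorov's maximal inequality, they reach $\lambda$ with conditional probability at most $4K/\lambda^2=\eta$.

*Rule (b).* Let $O_h$ be the set of paths that pass through $h$ but through none of its children. Suppose that $P(D_h)>0$. Then $h$ is not overweight. Its 0-children give disjoint subsets of $[h0]\setminus I_h$, so by Lemma A.2 their total probability is at most
$$(1+\eta)\theta P(h)-2\eta\theta P(h)=(1-\eta)\theta P(h).$$
By Lemma A.1, all the children together have probability at most
$$(M+1)(1-\eta)\theta P(h)=(1+\eta^2)(1-\eta)P(h)\le(1-\eta/2)P(h).$$
Consequently,
$$P(D_h)\le P(h0)\le2\eta^2P(h)\le4\eta P(O_h).$$
The sets $O_h$ of one tree are disjoint subsets of $[h_0]$. Summing over its nodes bounds the probability of rule (b) by $4\eta P(h_0)$. $\square$

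LEMMA A.4. *For every random generator $\zeta$, there is a process $Q\in\Gamma$ such that*
$$V_{T_{u,n,F}}(\zeta,Q)\le\frac6n+\frac7{|u|}\qquad\text{and}\qquad|Q(w)-Q_u(w)|\le\frac{7+|w|}{|u|}\ \text{ for all words }w.$$
*It is periodic if $F=\{0\}$, and mixing hidden Markov if $F=\{00,111\}$.*

PROOF. *Step 1: a random branch.* Draw $P$ from $\zeta$. Independently of $P$, construct words $h_0,\ldots,h_K$ as follows. Choose the root $h_0$ uniformly. Given $h_r$ and $g=g_{r+1}$, choose uniformly one of the $Mg$ templates
$$0A_r^j\langle g\rangle\quad(0\le j<g),\qquad 1B_r^iA_r^g\langle g\rangle\quad(0\le i<(M-1)g),$$
and append a random instance of it to obtain $h_{r+1}$. The first appended symbol is $0$ with probability $\theta$.

We choose the deterministic integers $g_1,\ldots,g_K$ successively. Once $g_1,\ldots,g_r$ are fixed, $h_r$ has finitely many possible values. We impose two conditions on $g=g_{r+1}$.

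First, if $h_r$ is a node, then $h_{r+1}$ is its child unless (3.1) fails. The appended $A$-blocks end with $h_r0$, and the $B$-blocks with $h_r1$, independently and with the same probability $\pi(h_r)>0$. In a word subject to (3.1), there are $g$ of the former and fewer than $(M-1)g$ of the latter. By the law of large numbers, all large $g$ satisfy
$$\Pr(h_r\text{ is a node and }h_{r+1}\text{ is not its child})\le\eta/K.\tag{A.2}$$

Second, suppose that $h_r$ is a node with $P(h_r)>0$, and condition on $P,h_0,\ldots,h_r$. Follow $h_r0$ by a random instance of $A_rA_r\cdots$. Let $\rho_{r,j}$ be the probability that one of the ratios $\ell_0,\ldots,\ell_j$ is below $2\eta\theta$. These probabilities increase with $j$ to a limit $\rho_r$. The conditional probability that $[h_{r+1}]\subseteq L_{h_r}$ equals
$$\frac\theta g\sum_{j<g}\rho_{r,j}=\theta\rho_r-\gamma_r,$$
where $0\le\gamma_r\le\theta$ and $\gamma_r\to0$ as $g\to\infty$. Set $\gamma_r=0$ when $h_r$ is not a node or $P(h_r)=0$. By bounded convergence, all large $g$ satisfy
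$$E\gamma_r\le\eta\theta.\tag{A.3}$$
Choose $g_{r+1}$ so that (A.2) and (A.3) hold.

*Step 2: a depth at which Bob fails.* Let $G_r$ be the event that $h_0,\ldots,h_r$ form a branch of the tree, that $P(h_r)>0$, and that rule (a) has not been triggered by the scores at $h_0,\ldots,h_{r-1}$. On $G_r$, let $Y_r$ be the value of $\xi_{h_r}$ on $[h_{r+1}]$. This value is well defined even if (3.1) fails. The events $G_r$ decrease, and the accumulated score is below $\lambda$ at the last one that occurs. Therefore
$$\sum_{r<K}\mathbf 1_{G_r}Y_r\le\lambda+2.\tag{A.4}$$

On $G_r$, put $a_r=\mathbf 1\{h_r\text{ is overweight}\}+\rho_r$. By (3.2),
$$E[Y_r\mid P,h_0,\ldots,h_r]\ge\eta\theta a_r-\eta\gamma_r-2\eta^2\theta\qquad\text{on }G_r.$$
Taking expectations in (A.4) and using (A.3), we obtain
$$\frac1K\sum_{r<K}E[\mathbf 1_{G_r}a_r]\le\frac{\lambda+2}{\eta\theta K}+3\eta\le5\eta.$$
Fix $k<K$ with $E[\mathbf 1_{G_k}a_k]\le5\eta$. Let $\tilde s$ be the path $h_k0$ followed by a fresh random instance of $A_kA_k\cdots$.

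By (A.2), the words $h_0,\ldots,h_k$ form a branch with probability at least $1-\eta$. If they do, and $P$ passes on $\tilde s$, then $G_k$ occurs and $\tilde s\notin D_{h_k}$. Given $P,h_0,\ldots,h_k$, the ratios of $\tilde s$ at $h_k$ form a nonnegative supermartingale, so they are almost surely bounded. Hence $\tilde s\notin D_{h_k}$ has conditional probability at most $a_k$ on $G_k$. It follows that
$$\Pr\big(T_{u,n,F}(\tilde s,P)=1\big)\le6\eta.\tag{A.5}$$

*Step 3: the stationary process.* Consider the Markov chain with states $(w,t)$, where $w$ is an instance of $A_k$ and $1\le t\le|w|$. It moves from $(w,t)$ to $(w,t+1)$ if $t<|w|$, and from $(w,|w|)$ to $(w',1)$ with probability $\pi(w')$. It is irreducible. Its stationary distribution gives $(w,t)$ probability $\pi(w)/m$, where $m$ is the mean length of an instance.

Let $Q$ be the stationary process that outputs the $t$th symbol of $w$ in state $(w,t)$. If $F=\{0\}$, then $Q$ is periodic. If $F=\{00,111\}$, two instances have lengths that differ by one, so the chain is aperiodic.

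The recursion places $d_r=\prod_{i\le r}(Mg_i)\ge2^r$ copies of $u$ in $W_r$. Call a state *good* if its position lies in one of the $d_k$ such copies in $A_k$. Conditional on a good initial state, the fillers are independent and uniform, and the position is independently uniform among the $d_k|u|$ good positions. Choosing that position amounts to choosing, independently and uniformly, a position in $u$ and one of the $Mg_r$ blocks at each level $r=1,\ldots,k$. These are the choices made in Step 1. So, conditional on a good initial state, the output has the law of $\tilde s$.

Let $m_r$ be the mean length of an instance of $W_r$. Then $m_0\le|u|+3$ and
$$m_{r+1}=Mg_{r+1}(m_r+1)+g_{r+1}+1\le Mg_{r+1}(m_r+2).$$
Since $m=m_k+1$, this gives
$$\frac m{d_k}\le|u|+3+\sum_{r=0}^k\frac2{d_r}\le|u|+7.$$
The initial state is thus good with probability $d_k|u|/m\ge1-7/|u|$. Together with (A.5), this proves the first bound.

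Finally, from a good initial state the output agrees with the periodic process started at the same position of $u$, until that copy of $u$ ends. Fewer than $|w|$ symbols of the copy remain with probability at most $|w|/|u|$. This proves the second bound. $\square$

PROOF OF PROPOSITION 1. Take $T=T_{u,n,\{0\}}$ with $|u|=\lceil14/\varepsilon\rceil$ and $n=\lceil5|u|/\varepsilon\rceil$. Lemmas A.3 and A.4 give properties 2 and 3.

With this filler set, each $I_h$ is a single path and all ratios are at most one. Put $T_t=0$ if a prefix of probability zero has appeared, or rule (a) has been triggered, by date $t$. Also put $T_t=0$ if there is a node $h$ of depth less than $K$, not overweight, such that $s|t$ begins with $h0$, agrees with the path in $I_h$, and has shown no ratio at $h$ below $2\eta\theta$. Otherwise put $T_t=1$.

Each node contributes one interval of dates, and this interval is unbounded exactly when $s\in D_h$. A path passes through at most $K|u|$ such nodes. Hence $T_t$ converges to $T$ and changes at most $2K|u|+1$ times. $\square$

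PROOF OF PROPOSITION 2. We may assume that $\delta<1$. Put $\beta=\delta/2$ and $\beta_t=\beta2^{-t}$. The *$t$-marginal* of a theory is its law on $\{0,1\}^t$.

*Step 1: discretization.* We construct finite sets $\mathcal M_t$ of $t$-marginals of stationary theories, starting from the trivial $\mathcal M_0$. For $m\in\mathcal M_{t-1}$, let $C_m$ be the set of $t$-marginals of stationary theories whose $(t-1)$-marginal is $m$. It is a nonempty, bounded, convex subset of a Euclidean space. It therefore contains a ball of some radius $c>0$ relative to its affine hull.

Choose a finite $(\beta_tc/2)$-net in $C_m$, and let $\mathcal M_t$ be the union of these nets. For each $x\in C_m$, the set $(1-\beta_t)x+\beta_tC_m\subseteq C_m$ contains a relative ball of radius $\beta_tc$, so it meets the net.

Let $\Gamma_0$ be the compact set of stationary theories whose $t$-marginal lies in $\mathcal M_t$ for every $t$. Given $Q\in\Gamma$, set $P_0=Q$. We can successively choose $P_t'\in\Gamma$, with the same $(t-1)$-marginal as $P_{t-1}$, so that
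$$P_t=(1-\beta_t)P_{t-1}+\beta_tP_t'$$
has its $t$-marginal in $\mathcal M_t$. This sequence converges in total variation to some $P\in\Gamma_0$ that differs from $Q$ by at most $\beta$ on every event.

*Step 2: a semicontinuous test.* Every provisional verdict is locally constant on $\Omega\times\Gamma_0$. We claim that there is a $\{0,1\}$-valued function $T'\le T$ on $\Omega\times\Gamma_0$ that is a decreasing limit of continuous functions and has type I error at most $\varepsilon+\beta$ on $\Gamma_0$. If $T$ is irrevocable, take $T'=T$.

If $\varepsilon=0$, let $U_{k,l}$ be the closed and open subset of $\Omega\times\Gamma_0$ on which $T_t=0$ for all $k\le t\le l$. For fixed $k$, the continuous functions
$$P\mapsto P\{s:(s,P)\in U_{k,l}\}$$
decrease to zero on $\Gamma_0$ as $l\to\infty$. By Dini's theorem, one of them, with $l=l(k)$, is everywhere at most $\beta_k$. Let $T'$ reject on $\bigcup_{k\ge1}U_{k,l(k)}$. This proves the claim.

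*Step 3: minimax.* Fan's (1953) theorem implies the following. If $X$ is a compact convex Hausdorff set, $Y$ is convex, and $f:X\times Y\to\mathbb R$ is affine in each variable and upper semicontinuous in the first, then
$$\max_{x\in X}\inf_{y\in Y}f(x,y)=\inf_{y\in Y}\max_{x\in X}f(x,y).$$
Apply this with $X$ the set of generators on $\Gamma_0$, $Y=\Gamma$ and $f=V_{T'}$. Step 2 gives the semicontinuity. Against any $Q\in\Gamma$, the nearby theory $P\in\Gamma_0$ from Step 1 passes $T'$ with probability at least $1-\varepsilon-2\beta$. Hence a single generator passes $T'$, and therefore $T$, with probability at least $1-\varepsilon-\delta$ under every $Q\in\Gamma$. $\square$
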